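\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\OPT}{OPT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Perturbation Resilience and the $k$-Median LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri and Gupta (2018) asked whether there is a constant $\alpha$ such that the natural LP relaxation of $k$-median, or of $k$-means, is integral on all $\alpha$-metric perturbation resilient instances. We show that there is no such constant, even for instances with three clusters of equal size. The resilience that forces integrality on $n$ points is $\Theta(\log n)$ for $k$-median and $\Theta(\sqrt{\log n})$ for $k$-means. The answer changes if the instance must also withstand perturbations that violate the triangle inequality. Then a constant suffices for both objectives, and for $k$-median the best constant lies between $4$ and $5.71$. We also give a polynomial-time algorithm that, on every input, either finds an optimal clustering or correctly reports that the input is not $6$-metric perturbation resilient.
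\end{abstract}

\section{Introduction}\label{sec:intro}
In this paper, we determine, up to a constant factor, how resilient an instance of $k$-median or $k$-means must be for the natural linear programming relaxation to solve it exactly. Perturbation resilience, due to Bilu and Linial~\cite{BL} and Awasthi, Blum, and Sheffet~\cite{ABS}, models inputs whose optimal solution survives errors in the data. Such inputs can often be solved by algorithms designed for the purpose. An integrality theorem says more: a standard method succeeds on them, and it supplies a proof that its answer is optimal.

An instance consists of a metric space $(X,d)$ on $n$ points and an integer $k$ with $2\le k\le n$. A clustering is a partition of $X$ into $k$ non-empty sets $C_1,\dots,C_k$, and its cost is
$$\sum_{i=1}^k\ \min_{c\in C_i}\ \sum_{u\in C_i} d(u,c)^p .$$
Throughout, $p=1$ ($k$-median) or $p=2$ ($k$-means). The natural LP relaxation is
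\begin{equation}\tag{LP}
\min \sum_{u,v\in X} d(u,v)^p\,x_{uv}\quad\text{subject to}\quad \sum_{v} x_{uv}=1\ \ \forall u,\quad 0\le x_{uv}\le y_v\ \ \forall u,v,\quad \sum_v y_v\le k.
\end{equation}
We call the LP \emph{integral} on an instance if its value equals the cost of an optimal clustering, that is, if it has an integral optimal solution.

\begin{definition}\label{def:pr}
An $\alpha$-perturbation of $d$ is a symmetric function $d'$ with $d/\alpha\le d'\le d$. An instance is \emph{$\alpha$-perturbation resilient} if one and the same clustering is the unique optimum for all $\alpha$-perturbations. It is \emph{$\alpha$-metric perturbation resilient} if this holds for all $\alpha$-perturbations that are metrics.
\end{definition}
The first property implies the second. Optimal centers are allowed to change under a perturbation. Since the objectives are homogeneous, we may equally use the range $d\le d'\le\alpha d$.

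\paragraph{Known results.}
Exact algorithms for resilient instances of center-based clustering were given for $\alpha=3$ by Awasthi, Blum, and Sheffet~\cite{ABS}, for $\alpha=1+\sqrt2$ by Balcan and Liang~\cite{BLiang}, and for $\alpha=2$ by Makarychev and Makarychev~\cite{MM} (see also~\cite{AMM}). The last paper introduced metric perturbation resilience. It shrinks a single edge and passes to the shortest path metric to show that optimal clusters are well separated, and then finds them by dynamic programming on a minimum spanning tree. None of these algorithms certifies that its output is optimal.

Convex relaxations are known to be integral on sufficiently resilient instances of Max Cut and Minimum Multiway Cut~\cite{MMV,AMM}. Chekuri and Gupta~\cite{CG} proved that the $k$-center LP is integral under $2$-metric perturbation resilience. They asked whether this also holds for the natural LPs of other clustering problems~\cite[Question~1]{CG}. They then asked whether \emph{some} constant $\alpha$ works for $k$-median and $k$-means~\cite[Question~3]{CG}, and suggested that a positive answer might be obtainable for clusters of balanced sizes. To our knowledge, both questions have remained open for these two objectives. Integrality of (LP) has been proved under other assumptions, mainly for points sampled from separated Euclidean balls~\cite{NW,ABCKVW,DM}.

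\paragraph{Our results.}
Under metric perturbation resilience, which is the notion used in~\cite{CG}, both questions have a negative answer. We give matching upper and lower bounds.

\begin{theorem}\label{thm:metric}
There are absolute constants $c_0,c_1>0$ such that the following holds for $p\in\{1,2\}$.

I. If $\alpha\ge c_1(\log n)^{1/p}$, then the LP is integral on every $\alpha$-metric perturbation resilient instance with $n$ points.

II. For infinitely many $n$, there is a $c_0(\log n)^{1/p}$-metric perturbation resilient instance with $n$ points on which the LP is not integral. Its optimal clustering consists of three clusters of equal size.
\end{theorem}

Under the original notion of resilience, a constant suffices, with no assumption on cluster sizes. The constant cannot be $2$.

\begin{theorem}\label{thm:general}
I. The LP is integral on every $\alpha$-perturbation resilient instance of $k$-median with $\alpha\ge(5+\sqrt{41})/2\approx5.702$, and of $k$-means with $\alpha\ge400$.

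II. For $k$-median with any $\alpha<4$, and for $k$-means with any $\alpha<\sqrt{12}$, there is an $\alpha$-perturbation resilient instance on which the LP is not integral.
\end{theorem}

We do not determine the best constants here, and we have not tried to optimize the value $400$.

Following~\cite{MMV}, we call an algorithm \emph{robust} if, on every input, it either returns an optimal solution or correctly reports that the input is not resilient. The prospect of such an algorithm was one motivation for the questions in~\cite{CG}. Theorem~\ref{thm:metric} shows that the LP does not provide one for constant metric resilience. We obtain one by other means.

\begin{theorem}\label{thm:robust}
There is a robust polynomial-time algorithm for $6$-metric perturbation resilient instances of $k$-median and $k$-means.
\end{theorem}

All three theorems compare the cost of giving up a center with the gain from opening an extra center in another cluster. The edge-shrinking perturbation of~\cite{MM} lowers the first quantity by a factor of about $\alpha^p$ and leaves distances within clusters unchanged. We can therefore combine it with a second perturbation, inside one cluster, that makes the gain large. An arbitrary perturbation can make the gain comparable to what the LP gains from a fractional center. A metric perturbation can come within a factor of $O(\log n)$ of this. On expanders it can do no better, since Lipschitz functions on expanders are concentrated.

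Exchanging a merge for a split was recently used by Ravichandran and Reyzin~\cite{RR} for sum-of-radii clustering under non-metric perturbations. We also use several standard tools: dual certificates as in~\cite{NW,ABCKVW,DM}, ball growing as in~\cite{LR}, concentration on expanders as in~\cite{LLR}, and a smoothed version of the client--facility metric with distances $1$ and $3$ from~\cite{GK}.

\paragraph{Overview.}
Section~\ref{sec:prelim} fixes notation and states a sufficient condition for integrality. Section~\ref{sec:merge} compares merges with splits. Section~\ref{sec:integral} proves part~I of Theorems~\ref{thm:metric} and~\ref{thm:general}, and Section~\ref{sec:lower} proves part~II of both. Section~\ref{sec:robust} presents the robust algorithm.

\section{Preliminaries}\label{sec:prelim}
In this section, we collect the results and notation used in the rest of the paper. We write $z_+=\max(z,0)$. Whenever we consider a clustering $C_1,\dots,C_k$, we fix an optimal center $c_i$ of each $C_i$. For $u\in C_i$, let
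$$r_u=d(u,c_i),\qquad D_u=\min_{w\notin C_i}d(u,w).$$
For each cluster, let
$$m_i=|C_i|,\quad R_i=\max_{u\in C_i}r_u,\quad \Delta_i=\min_{l\ne i}d(c_i,c_l),\quad Q_i=\sum_{u\in C_i}r_u^p,\quad E_i=\sum_{u\in C_i}(D_u^p-r_u^p).$$

\begin{definition}[\cite{ABS}]
A clustering satisfies \emph{$\alpha$-center proximity} if $d(u,c_l)>\alpha r_u$ whenever $u\notin C_l$.
\end{definition}

\begin{theorem}[{\cite[Theorems 3.1 and 1.1]{MM}}]\label{thm:MM}
For $k$-median and $k$-means, the optimal clustering of an $\alpha$-metric perturbation resilient instance satisfies $\alpha$-center proximity, for every choice of optimal centers. If $\alpha\ge2$, this clustering can be found in polynomial time.
\end{theorem}

We need a routine consequence of center proximity.

\begin{lemma}\label{lem:sep}
Suppose that a clustering satisfies $\alpha$-center proximity with $\alpha\ge5$. Then $R_i\le\Delta_i/(\alpha-1)$, and every $u\in C_i$ satisfies
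$$D_u\ge\frac{\alpha-3}{\alpha-1}\,\Delta_i\ge2R_i .$$
In particular, $d(u,v)\le D_u$ for all $u,v\in C_i$.
\end{lemma}
\begin{proof}
For $u\in C_i$ and $l\ne i$, we have $d(c_i,c_l)\ge d(u,c_l)-r_u>(\alpha-1)r_u$. So $R_i$ is at most $d(c_i,c_l)/(\alpha-1)$, and by symmetry so is $R_l$. Hence, for $w\in C_l$,
$$d(u,w)\ge d(c_i,c_l)-R_i-R_l\ge\frac{\alpha-3}{\alpha-1}\,d(c_i,c_l).$$
Finally, $\frac{\alpha-3}{\alpha-1}\Delta_i\ge(\alpha-3)R_i\ge 2R_i$.
\end{proof}

The next lemma is weak LP duality in a convenient form; compare~\cite[Theorem~1]{DM}.

\begin{lemma}\label{lem:dual}
Consider a clustering. Suppose that there are numbers $\lambda\ge0$ and $a_u\in[0,D_u]$ such that for every $i$,
\begin{align}
\sum_{u\in C_i}(a_u^p-r_u^p)&=\lambda,\label{eq:d1}\\
\sum_{u\in C_i}\min\big(a_u,d(u,b)\big)^p&\ge Q_i\qquad\text{for every }b\in C_i.\label{eq:d2}
\end{align}
Then the LP is integral.
\end{lemma}
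\begin{proof}
Let $b\in C_i$. Every $u\notin C_i$ has $a_u\le D_u\le d(u,b)$. Therefore
$$\sum_{u\in X}\big(a_u^p-d(u,b)^p\big)_+=\sum_{u\in C_i}a_u^p-\sum_{u\in C_i}\min\big(a_u,d(u,b)\big)^p\le\lambda .$$
For every feasible $(x,y)$, we get
$$\sum_{u,b}d(u,b)^px_{ub}\ge\sum_ua_u^p-\sum_by_b\sum_u\big(a_u^p-d(u,b)^p\big)_+\ge\sum_ua_u^p-k\lambda=\sum_iQ_i .\qedhere$$
\end{proof}

\section{Merging and Splitting Clusters}\label{sec:merge}
In this section, we show that in a resilient instance, no cluster is cheap to merge into a neighbor compared with what can be gained by splitting another cluster. For a distance function $\delta$ on a set $C$, define
$$\gain(C,\delta)=\max_{v,b}\ \sum_{u\in C}\big(\delta(u,v)^p-\delta(u,b)^p\big)_+,$$
where $v$ ranges over the optimal centers of $C$ with respect to $\delta$, and $b$ ranges over $C$.

\begin{theorem}\label{thm:merge}
Let $C_1,\dots,C_k$ be the optimal clustering of an $\alpha$-metric perturbation resilient instance, where $\alpha\ge5$. Let $i\ne j$, and let $\delta$ be a metric $\alpha$-perturbation of $d|_{C_j}$. Then
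$$\gain(C_j,\delta)<(2^p-1)\,m_i\Big(\frac{\Delta_i}{\alpha-1}\Big)^p .$$
If the instance is $\alpha$-perturbation resilient, the same holds for every $\alpha$-perturbation $\delta$ of $d|_{C_j}$.
\end{theorem}
\begin{proof}
We may assume that the gain is positive. Let $v$ and $b$ attain it. Choose $l\neq i$ with $d(c_i,c_l)=\Delta_i$. Put $w=c_l$ if $l\ne j$, and $w=v$ if $l=j$. By Theorem~\ref{thm:MM} and Lemma~\ref{lem:sep}, $R_l\le\Delta_l/(\alpha-1)\le\Delta_i/(\alpha-1)$. So $d(c_i,w)\le\alpha\Delta_i/(\alpha-1)$.

We construct an $\alpha$-perturbation $d'$ of $d$ with two properties:
\begin{enumerate}
\item[(a)] $d'=\delta$ within $C_j$, and $d'=d$ within every other cluster;
\item[(b)] $d'(u,w)\le r_u+\Delta_i/(\alpha-1)$ for every $u\in C_i$.
\end{enumerate}
If $d'$ need not be a metric, we define it by (a) within clusters and put $d'=d/\alpha$ between clusters. Then (b) follows from the triangle inequality for $d$.

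In the metric case, we shrink one edge, as in~\cite{MM}. In the complete graph on $X$, give the edges within $C_j$ their $\delta$-lengths, give the edge $c_iw$ length $d(c_i,w)/\alpha$, and give all other edges their $d$-lengths. Let $d'$ be the shortest path metric. Every edge length lies between $d/\alpha$ and $d$, so $d'$ is an $\alpha$-perturbation. The path $u,c_i,w$ gives (b).

To check (a), consider a simple path between two points of a cluster $C_h$. If it stays in $C_h$, it is no shorter than the direct edge, since $d$ and $\delta$ are metrics. If it leaves $C_h$, it contains two edges with exactly one endpoint in $C_h$, and at least one of them is not $c_iw$. By Lemma~\ref{lem:sep}, that edge has length at least $2R_h$. So again the path is no shorter than the direct edge.

By (a), the centers $v$ and $c_h$ ($h\ne j$) are optimal for their clusters with respect to $d'$. Now change the clustering. Turn $\{u\in C_j:\delta(u,b)<\delta(u,v)\}$ into a new cluster with center $b$, and add all of $C_i$ to the cluster of $w$. We obtain a different clustering with $k$ non-empty parts. Its $d'$-cost exceeds that of $C_1,\dots,C_k$ by at most
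$$\sum_{u\in C_i}\Big[\Big(r_u+\frac{\Delta_i}{\alpha-1}\Big)^p-r_u^p\Big]-\gain(C_j,\delta).$$
By resilience, this quantity is positive. Since $r_u\le\Delta_i/(\alpha-1)$, each term of the sum is at most $(2^p-1)(\Delta_i/(\alpha-1))^p$.
\end{proof}

Next, we find a perturbation with a large gain. The points of a cluster may lie at many different distance scales from its center, so we compare the gain with the cost of the most expensive scale,
$$M_j=\max_{t>0}\ t^p\cdot|\{u\in C_j:r_u\ge t\}| .$$

\begin{lemma}\label{lem:split}
I. There is a metric $16$-perturbation $\delta$ of $d|_{C_j}$ with $\gain(C_j,\delta)\ge M_j/(1200\log_2n)$.

II. There is a $16$-perturbation $\delta$ of $d|_{C_j}$ with $\gain(C_j,\delta)\ge M_j/500$.
\end{lemma}
\begin{proof}
Write $C=C_j$ and $M=M_j$, and assume that $M>0$. Let $t$ attain the maximum in the definition of $M$, and let $U=\{u\in C:t\le r_u<2t\}$. At most $M/(2t)^p$ points have $r_u\ge2t$, so $|U|\,t^p\ge M/2$. All distances in $U$ are less than $4t$.

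Suppose that some $b\in C$ is within distance $t/3$ of at least $|U|/12$ points of $U$. Then $\gain(C,d)\ge\frac{|U|}{12}\cdot\frac23t^p\ge M/36$, and $\delta=d$ proves both parts. From now on, we assume that there is no such point.

Let $\theta=t/(6\log_2n)$. We cut pieces out of $U$ by ball growing. Pick a remaining point $x$, and let $U_s$ be the set of remaining points within distance $s\theta$ of $x$. Take the least integer $s\ge0$ with $|U_{s+1}|\le2|U_s|$. Declare $U_s$ a piece, remove $U_{s+1}$, and repeat until no points remain.

The pieces contain at least half of $U$, and any two of them are more than $\theta$ apart. Since $2^s\le|U_s|\le n$, each piece lies in a ball of radius $t/6$ and so has fewer than $|U|/12$ points. Put pieces into a set $A$ until $|A|\ge|U|/6$, and let $B$ be the union of the other pieces. Then $|A|<|U|/4<|B|$ and $d(A,B)>\theta$. By our assumption,
\begin{quote}
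$(*)$\quad for every $v\in C$, each of $A$ and $B$ has at least $|U|/12$ points $u$ with $d(u,v)>t/3$.
\end{quote}
In the complete graph on $C$, consider the edges that have both endpoints in $A$ or both in $B$. Shorten each of them to $t/4$ if it is longer than that. No length decreases by a factor of more than $16$.

\medskip\noindent I. Let $\delta$ be the resulting shortest path metric, and let $v$ be an optimal center for $\delta$. Since $d(A,B)>\theta$, the point $v$ is more than $\theta/2$ away from one of the two sets, say $d(v,A)>\theta/2$. We claim that
$$\delta(u,v)\ge t/4+\theta/2\qquad\text{for every $u\in A$ with $d(u,v)>t/3$.}$$
Note that $t/4+\theta/2\le t/3$. Consider a path from $v$ to $u$. If it has no shortened edge, it is longer than $t/3$. If it has two or more, its length is at least $t/2$. If it has exactly one, traversed from $x$ to $y$, its length is at least $d(v,x)+t/4+d(y,u)$. Here $d(v,x)>\theta/2$ if $x,y\in A$, and $d(y,u)>\theta$ if $x,y\in B$. This proves the claim.

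Any $b\in A$ has $\delta(u,b)\le t/4$ for all $u\in A$. By $(*)$,
$$\gain(C,\delta)\ge\frac{|U|}{12}\Big(\frac t4\Big)^{p-1}\frac\theta2\ge\frac{|U|\,t^p}{576\log_2n}\ge\frac M{1200\log_2n}.$$

\noindent II. Let $\delta$ be the edge lengths themselves, and let $v$ be an optimal center for $\delta$. The sets $A$ and $B$ are disjoint, so we may assume that $v\notin A$. Then $\delta(u,v)=d(u,v)$ for all $u\in A$. Taking $b\in A$ and using $(*)$, we get
$$\gain(C,\delta)\ge\frac{|U|}{12}\Big(\frac1{3^p}-\frac1{4^p}\Big)t^p\ge\frac M{24}\cdot\frac7{144}\ge\frac M{500}.\qedhere$$
\end{proof}

\section{Integrality of the LP}\label{sec:integral}
In this section, we construct the numbers required by Lemma~\ref{lem:dual}. Section~\ref{sec:both} treats both objectives and both notions of resilience. Section~\ref{sec:median} obtains the smaller constant for $k$-median. In both, $C_1,\dots,C_k$ is the optimal clustering.

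\subsection{A Certificate for Both Objectives}\label{sec:both}
The following theorem implies part~I of Theorem~\ref{thm:metric}. It also implies the $k$-means statement in part~I of Theorem~\ref{thm:general}, since $399^2>300\cdot500$.

\begin{theorem}
Let $\kappa=1200\log_2n$ if the instance is $\alpha$-metric perturbation resilient, or $\kappa=500$ if it is $\alpha$-perturbation resilient. If $(\alpha-1)^p\ge300\kappa$, then the LP is integral.
\end{theorem}
\begin{proof}
Note that $\alpha\ge16$. Let $M=M_j$ be the largest of $M_1,\dots,M_k$. If $M=0$, the optimal cost is $0$, so assume that $M>0$. For $i\ne j$, Theorem~\ref{thm:merge} and Lemma~\ref{lem:split} give $M/\kappa<3m_i\Delta_i^p/(\alpha-1)^p$. For $i=j$, Lemma~\ref{lem:sep} gives $M\le m_jR_j^p\le m_j\Delta_j^p/(\alpha-1)^p$. Thus
$$m_i\Delta_i^p\ge100M\qquad\text{for every }i.$$

Put $\lambda=60M$. For $u\in C_i$, let $a_u=r_u+\beta_i$, where $\beta_i>0$ is chosen so that~\eqref{eq:d1} holds. Then $m_i\beta_i^p\le\lambda$, and so $\beta_i\le\frac45\Delta_i$. By Lemma~\ref{lem:sep}, $a_u\le(\frac1{15}+\frac45)\Delta_i=\frac{13}{15}\Delta_i\le D_u$.

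It remains to verify~\eqref{eq:d2}. Fix $i$, and write $m=m_i$ and $\beta=\beta_i$. All sums below are over points of $C_i$. The function $\nu(t)=|\{u\in C_i:r_u\ge t\}|$ satisfies $\nu(t)\le\min(m,M/t^p)$. For $p=2$, this implies
\begin{equation}\label{eq:tails}
\sum_ur_u=\int_0^\infty\nu(z)\,dz\le2\sqrt{mM},\qquad\sum_{u:\,r_u\ge t}r_u=t\nu(t)+\int_t^\infty\nu(z)\,dz\le\frac{2M}t .
\end{equation}
We claim that $m\beta^p\ge32M$. For $p=1$, we have $m\beta=\lambda$. For $p=2$, if $m\beta^2<32M$, then $\lambda=m\beta^2+2\beta\sum_ur_u<(32+4\sqrt{32})M<60M$, a contradiction.

Let $b\in C_i$ and $s=r_b$. If $s\le\beta$, then $d(u,b)\le a_u$ for all $u\in C_i$, and~\eqref{eq:d2} holds because $c_i$ is an optimal center. Suppose that $s>\beta$. Let $\tau_u=\min(a_u,d(u,b))^p-r_u^p$. We show that $\sum_u\tau_u\ge0$, using $d(u,b)\ge|s-r_u|$.
\begin{itemize}
\item If $r_u<\beta/4$, then $\tau_u\ge(3\beta/4)^p-(\beta/4)^p=\beta^p/2$. There are at least $m-16M/\beta^p$ such points.
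\item If $\beta/4\le r_u\le s/2$, then $\tau_u\ge0$.
\item If $r_u>s/2$, then $\tau_u\ge(r_u-s)_+^p-r_u^p\ge-psr_u^{p-1}$. These terms add up to at least $-s\,\nu(s/2)\ge-2M$ for $p=1$, and to at least $-8M$ for $p=2$, by~\eqref{eq:tails}.
\end{itemize}
Hence $\sum_u\tau_u\ge(m\beta^p-16M)/2-8M\ge0$.
\end{proof}

\subsection{A Smaller Constant for $k$-Median}\label{sec:median}
We now prove the $k$-median statement in part~I of Theorem~\ref{thm:general}. Let $p=1$, and consider an $\alpha$-perturbation resilient instance with $\alpha\ge(5+\sqrt{41})/2$. The bound on $\alpha$ means that $1+1/\alpha\le(\alpha-1)/4$. We show that a point violating~\eqref{eq:d2} can serve as a second center of its cluster.

For $u\in C_i$, let $w$ be a nearest point outside $C_i$, and let $c'(u)$ be the center of the cluster of $w$. By center proximity, $\alpha r_w<d(w,c_i)\le D_u+r_u$. Since $d(u,c'(u))\le D_u+r_w$, we get
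\begin{equation}\label{eq:reassign}
0<d(u,c'(u))-\alpha r_u\le\Big(1+\frac1\alpha\Big)\big(D_u-(\alpha-1)r_u\big).
\end{equation}
In particular, $D_u>(\alpha-1)r_u$. So $E_h>0$ and $E_h\ge2Q_h$ for every $h$.

Let $\lambda=E_i$ be the smallest of $E_1,\dots,E_k$. For $u\in C_h$, put $a_u=\min(D_u,r_u+\beta_h)$, where $\beta_h>0$ is chosen so that~\eqref{eq:d1} holds. Such a $\beta_h$ exists by continuity, since $0<\lambda\le E_h$. It satisfies $m_h\beta_h\ge\lambda$.

Suppose that~\eqref{eq:d2} fails for some $b\in C_j$. Write $C,c,m,Q,\beta$ for $C_j,c_j,m_j,Q_j,\beta_j$. For $u\in C$, let
$$e_u=d(u,b)-r_u,\qquad g_u=\min\big(r_u+\beta,\,d(u,b)\big).$$
By Lemma~\ref{lem:sep}, $g_u=\min(a_u,d(u,b))$. So $\sum_{u\in C}g_u<Q$. Since also $c$ is an optimal center, we have
\begin{equation}\label{eq:viol}
\sum_{u\in C}\min(e_u,\beta)<0\le\sum_{u\in C}e_u .
\end{equation}
Thus some $e_u$ exceeds $\beta$. As $|e_u|\le r_b$, we get $r_b>\beta$. Consequently, for all $u\in C$,
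\begin{equation}\label{eq:far}
r_u+d(u,b)\ge\beta\qquad\text{and}\qquad r_u+g_u\ge\beta .
\end{equation}
Summing the second inequality gives $2Q>m\beta\ge\lambda$. So $E_j>\lambda$, and $j\ne i$.

Order $C$ by non-decreasing $e_u$, with $b$ first and $c$ last. This is possible because $e_b=-r_b$ and $e_c=r_b$. Let $B$ consist of the first $\ell$ points, where
$$\ell=\min\big(\lfloor m/2\rfloor,\ |\{u\in C:e_u\le\beta\}|\big),$$
and let $A=C\setminus B$. Then $b\in B$ and $c\in A$. Define $d'=d$ on the pairs $\{u,c\}$ with $u\in A$, the pairs $\{u,b\}$ with $u\in B$, and the pairs $\{u,c'(u)\}$ with $u\in C_i$. Define $d'=\alpha d$ on all other pairs. Let
$$K=\sum_{u\in A}r_u+\sum_{u\in B}d(u,b),\qquad \Phi(v)=\sum_{u\in C}d'(u,v).$$
These are the $d'$-costs of serving $C$ from the two centers $c,b$ and from the single center $v$.

\begin{lemma}\label{lem:phi}
For every $v\in C$, we have $\Phi(v)\ge K+(\alpha-1)m\beta/4$.
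\end{lemma}
\begin{proof}
Write $e(S)=\sum_{u\in S}e_u$. The set $A$ holds the largest values $e_u$, so $e(A)\ge0$ by~\eqref{eq:viol}. We claim that
\begin{equation}\label{eq:eB}
-e(B)\ge(m/2-\ell)\beta .
\end{equation}
If $e_u>\beta$ for all $u\in A$, then~\eqref{eq:viol} gives $-e(B)>(m-\ell)\beta$. Otherwise $\ell=\lfloor m/2\rfloor$, and it suffices to show that $e(B)\le-\beta$. If $e_u\le0$ on $B$, then $e(B)\le e_b<-\beta$. If not, then $e_u>0$ on $A$, the point $c$ contributes $\beta$ to the left side of~\eqref{eq:viol}, and again $e(B)<-\beta$. This proves~\eqref{eq:eB}. In particular, $K=Q+e(B)\le Q$.

By~\eqref{eq:far}, every $u\in C$ satisfies
$$\alpha d(u,b)-r_u\ge\frac{\alpha-1}2\beta+\frac{\alpha+1}2e_u,\qquad \alpha r_u-d(u,b)\ge\frac{\alpha-1}2\beta-\frac{\alpha+1}2e_u .$$
Summing the first inequality over $A$ gives $\Phi(b)-K\ge(\alpha-1)m\beta/4$, since $|A|\ge m/2$ and $e(A)\ge0$. Summing the second over $B$ and using~\eqref{eq:eB} gives $\Phi(c)-K\ge(\alpha-1)m\beta/4$.

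For $v\in A\setminus\{c\}$, the only unscaled pair in $C$ containing $v$ is $\{v,c\}$. So
$$\Phi(v)\ge\alpha Q-(\alpha-1)r_v\ge\alpha Q-(\alpha-1)\sum_{u\in A}r_u=\Phi(c).$$

Finally, let $v\in B\setminus\{b\}$. Then $m\ge4$ and $g_v=d(v,b)$. Summing over $u\in C\setminus\{v,b\}$, we have $\sum g_u\le Q-d(v,b)$ and $\sum r_u=Q-r_v-r_b\le Q-d(v,b)$. By~\eqref{eq:far}, $Q-d(v,b)\ge(m-2)\beta/2\ge m\beta/4$. Therefore
$$\Phi(v)\ge\alpha Q-(\alpha-1)d(v,b)\ge K+(\alpha-1)m\beta/4 .\qedhere$$
\end{proof}

Split $C$ into $A$ and $B$, and move every $u\in C_i$ to the cluster containing $c'(u)$. This gives a different clustering with $k$ parts. By Lemma~\ref{lem:phi} and~\eqref{eq:reassign}, its $d'$-cost exceeds that of $C_1,\dots,C_k$ by at most
$$\sum_{u\in C_i}\big(d(u,c'(u))-\alpha r_u\big)-\frac{\alpha-1}4m\beta\le\Big(1+\frac1\alpha\Big)\lambda-\frac{\alpha-1}4\lambda\le0 .$$
Since $d\le d'\le\alpha d$, this contradicts resilience. Hence~\eqref{eq:d2} holds, and the LP is integral. \qed

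\section{Resilient Instances with Fractional Optima}\label{sec:lower}
In this section, we prove part~II of Theorems~\ref{thm:metric} and~\ref{thm:general}. We build a cluster $H$ that benefits much more from a small fraction of an extra center, per unit opened, than from a whole one. We then add two clusters whose cost of merging lies between these two rates.

\subsection{The Construction}
Let $V$ be a set of $N$ elements, let $h\ge1$, and let $0<\varepsilon\le1/20$. Let $\sigma$ be a metric on $V$ with the following properties:
\begin{itemize}
\item the non-zero values of $\sigma$ lie in $[1,2h]$;
\item the isometries of $\sigma$ act transitively on $V$;
\item for each $u\in V$, at most $\varepsilon N$ elements $v$, including $u$ itself, have $\sigma(u,v)<2h$.
\end{itemize}
In particular, $N\ge20$. The space $H$ consists of $N^2$ \emph{clients} $(u,s)\in V\times\{1,\dots,N\}$ and $N$ \emph{facilities} $f_v$, $v\in V$. These are only names: every point must be served, and every point may be a center. The distances between distinct points are
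$$d\big((u,s),(v,t)\big)=\max(\sigma(u,v),1),\qquad d\big((u,s),f_v\big)=3h-\sigma(u,v),\qquad d(f_u,f_v)=2h .$$
This is a metric of diameter at most $3h$. Triangles on three clients or three facilities are immediate. In any other triangle, the two client--facility sides have sum at least $2h$, the third side is at most $2h$, and the difference of the first two sides is at most the third.

Let $\OPT_q(H,\delta)$ be the optimal cost of partitioning $H$ into $q$ clusters with respect to $\delta$.

\begin{lemma}\label{lem:gadget}
Suppose that $\OPT_1(H,\delta)-\OPT_2(H,\delta)\le\Gamma$ for every $\alpha$-perturbation (respectively, metric $\alpha$-perturbation) $\delta$ of $d|_H$, and that
\begin{equation}\label{eq:window}
\alpha^p\,\Gamma<(1-\varepsilon)(3^p-1)N^2h^p .
\end{equation}
Then there is an $\alpha$-perturbation resilient (respectively, $\alpha$-metric perturbation resilient) instance with $k=3$ on which the LP is not integral. Each of its optimal clusters has $N^2+N$ points.
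\end{lemma}
\begin{proof}
Choose $\Lambda>0$ strictly between the two sides of~\eqref{eq:window}. Let $m=N^2+N$ and $X=H\cup Z_1\cup Z_2$, where $|Z_1|=|Z_2|=m$. Points of $Z_1$ are at distance $L=(\Lambda/m)^{1/p}$ from points of $Z_2$. Distinct points of the same $Z_i$ are at distance $\eta>0$, where $\eta$ is small enough that
$$2m\eta^p<\min\big(\Lambda/\alpha^p-\Gamma,\ (L/\alpha)^p\big).$$
Points of $H$ are at distance $T$ from points of $Z_1\cup Z_2$, where $T$ is sufficiently large. This defines a metric.

\emph{Resilience.} Let $d'$ be an allowed perturbation. The clustering $H,Z_1,Z_2$ costs at most $\OPT_1(H,d')+2m\eta^p$. Since $T$ is large, no optimal cluster meets both $H$ and $Z_1\cup Z_2$. This leaves two kinds of competitors. If $H$ is split in two and $Z_1\cup Z_2$ is one cluster, the cost is at least
$$\OPT_2(H,d')+\Lambda/\alpha^p>\OPT_1(H,d')+2m\eta^p .$$
If $H$ is one cluster and another cluster meets both $Z_1$ and $Z_2$, the cost is at least $\OPT_1(H,d')+(L/\alpha)^p$, which is also too large. So $H,Z_1,Z_2$ is the unique optimum.

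\emph{The optimal cost.} By transitivity, $F=\sum_{v\in V}(3h-\sigma(u,v))^p$ does not depend on $u$. We have
\begin{equation}\label{eq:F}
F\le Nh^p\big(1+\varepsilon(3^p-1)\big).
\end{equation}
Serving $H$ from any facility costs $NF+(N-1)(2h)^p\le1.6N^2h^p$. Serving it from a client costs at least $(1-\varepsilon)N^2(2h)^p\ge1.9N^2h^p$. Thus the optimal clustering costs
$$NF+(N-1)(2h)^p+2(m-1)\eta^p .$$

\emph{A cheaper fractional solution.} Let $\phi=1/(N-1)$, and pick $z_1\in Z_1$ and $z_2\in Z_2$. Put $y_{f_v}=\phi$ for all $v\in V$, $y_{z_1}=1$, and $y_{z_2}=1-\phi$. These values sum to $3$. Assign the points as follows.
\begin{itemize}
\item A client $(u,s)$ uses the $N-1$ facilities other than $f_u$. The clients pay $\phi N^2(F-(3h)^p)$.
\item A facility uses itself and $N-2$ other facilities. The facilities pay $\phi N(N-2)(2h)^p\le(N-1)(2h)^p$.
\item Points of $Z_1$ use $z_1$. Points of $Z_2$ send $1-\phi$ to $z_2$ and $\phi$ to $z_1$. Together they pay at most $2(m-1)\eta^p+\phi\Lambda$.
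\end{itemize}
By~\eqref{eq:F}, the cost of this solution minus the optimal cost is at most
$$\phi\big(NF-N^2(3h)^p+\Lambda\big)\le\phi\big(\Lambda-(1-\varepsilon)(3^p-1)N^2h^p\big)<0 .\qedhere$$
\end{proof}

\subsection{Metric Perturbations}
We prove part~II of Theorem~\ref{thm:metric}. Lubotzky, Phillips, and Sarnak~\cite{LPS} showed that for infinitely many $N$, there is a connected $6$-regular Cayley graph $G$ on $N$ vertices whose second largest adjacency eigenvalue is at most $2\sqrt5$. Take such a graph with $N$ large, and let $V$ be its vertex set. Put
$$h=\Big\lfloor\tfrac12\log_6(N/20)\Big\rfloor,\qquad\sigma=\min(d_G,2h),\qquad\varepsilon=1/20,$$
where $d_G$ is the graph distance. At most $6^{2h}\le N/20$ vertices are at distance less than $2h$ from a given vertex, so $\sigma$ has the required properties.

Suppose that $\psi:V\to\mathbb R$ has mean $\mu$ and changes by at most $J$ along every edge. The eigenvalue bound gives
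$$(6-2\sqrt5)\sum_{u\in V}(\psi(u)-\mu)^2\le\sum_{uv\in E(G)}(\psi(u)-\psi(v))^2\le3NJ^2 .$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:conc}
\sum_{u\in V}|\psi(u)-\mu|\le\sqrt2\,NJ .
\end{equation}

Now let $\delta\le d$ be any metric on $H$. For $a\in H$, put $\psi_a(x)=\delta(x,a)^p$. By the triangle inequality for $\delta$, we have $|\psi_a(x)-\psi_a(x')|\le J\,d(x,x')$ with $J=p(3h)^{p-1}\le6h^{p-1}$. Let $\mu_a$ be the mean of the function $u\mapsto\psi_a((u,1))$, and apply~\eqref{eq:conc} to this function. Every client $(u,s)$ is within distance $1$ of $(u,1)$, so
$$\sum_{\text{clients }x}|\psi_a(x)-\mu_a|\le(1+\sqrt2)N^2J\le15N^2h^{p-1}.$$

Let $a$ and $b$ be the centers of an optimal partition of $H$ into two clusters with respect to $\delta$, named so that $\mu_a\le\mu_b$. On clients, we use $(\psi_a-\psi_b)_+\le|\psi_a-\mu_a|+|\psi_b-\mu_b|$. On facilities, we use $\psi_a\le(3h)^p$. We obtain
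$$\OPT_1(H,\delta)-\OPT_2(H,\delta)\le\sum_{x\in H}\big(\psi_a(x)-\psi_b(x)\big)_+\le30N^2h^{p-1}+N(3h)^p\le40N^2h^{p-1}.$$
So Lemma~\ref{lem:gadget} applies with $\Gamma=40N^2h^{p-1}$ and $\alpha=(h/40)^{1/p}$. The resulting instance has $n=3(N^2+N)$ points, and $h=\Theta(\log n)$. \qed

\subsection{Arbitrary Perturbations}
We prove part~II of Theorem~\ref{thm:general}. Let $\gamma=\alpha^p$. For both objectives, the assumption on $\alpha$ says that $\gamma<3^p+2^p-1$. Take $h=1$, $\varepsilon=1/N$, and $\sigma(u,v)=2$ for all $u\ne v$.

Let $\delta$ be an $\alpha$-perturbation of $d|_H$, and consider an optimal partition of $H$ into two clusters with respect to $\delta$. We move all points to a single facility $f$, chosen as follows. If both centers are facilities, $f$ is the one that serves more clients. If exactly one center is a facility, $f$ is that center. Otherwise, $f$ is any facility.

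All but $O(N)$ points of $H$ are clients at $d$-distance $1$ from $f$ and from every facility center, and at $d$-distance $2$ from every client center. The exceptional points add $O(N)$ to the cost. Each of the other points pays at most $1$ after the move. Before the move, it paid at least $1/\gamma$ at a facility center, or at least $2^p/\gamma$ at a client center.

If both centers are facilities, at most $N^2/2$ clients move. Otherwise, only points with a client center move. So Lemma~\ref{lem:gadget} applies with a value $\Gamma$ such that
$$\gamma\,\Gamma=\max\Big(\frac{\gamma-1}2,\ \gamma-2^p\Big)N^2+O(N),$$
provided that~\eqref{eq:window} holds. Both entries of the maximum are less than $3^p-1$, so~\eqref{eq:window} holds for large $N$. \qed

\section{A Robust Algorithm}\label{sec:robust}
In this section, we prove Theorem~\ref{thm:robust}. We take the clustering found by the spanning tree algorithm of~\cite{MM} and test it. The algorithm has three steps.
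\begin{enumerate}
\item Run the algorithm of Theorem~\ref{thm:MM} to obtain a clustering $C_1,\dots,C_k$, and choose an optimal center in each cluster.
\item Check that the clustering satisfies $6$-center proximity.
\item Compute $G_j=\max_{b\in C_j}\sum_{u\in C_j}(r_u^p-d(u,b)^p)_+$ for each $j$, and check that $E_i\ge2G_j$ for all $i\ne j$.
\end{enumerate}
If all steps succeed, the algorithm returns the clustering. Otherwise, it reports that the instance is not $6$-metric perturbation resilient. It runs in polynomial time, and the following lemma shows that it is correct.

\begin{lemma}
I. On a $6$-metric perturbation resilient instance, all steps succeed.

II. On any instance, a clustering that passes steps 2 and 3 is optimal.
\end{lemma}
\begin{proof}
I. By Theorem~\ref{thm:MM}, step~1 finds the optimal clustering and step~2 succeeds. By Lemma~\ref{lem:sep}, $r_u\le\Delta_i/5$ and $D_u\ge3\Delta_i/5$ for all $u\in C_i$. Applying Theorem~\ref{thm:merge} with $\delta=d|_{C_j}$, we get for $i\ne j$,
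$$E_i\ge(3^p-1)\,m_i(\Delta_i/5)^p\ge2(2^p-1)\,m_i(\Delta_i/5)^p>2\gain(C_j,d)\ge2G_j .$$

\noindent II. Let $S$ be any set of $k$ centers, and let $t_i=|S\cap C_i|$. We bound from below the cost of serving each $C_i$ from $S$. If $t_i=0$, the cost is at least $Q_i+E_i$. If $t_i\ge1$, then by Lemma~\ref{lem:sep} every point of $C_i$ has a nearest center in $S\cap C_i$. For $t_i=1$, the cost is therefore at least $Q_i$. For $t_i\ge2$, it is at least
$$Q_i-\sum_{b\in S\cap C_i}\ \sum_{u\in C_i}\big(r_u^p-d(u,b)^p\big)_+\ge Q_i-t_iG_i\ge Q_i-2(t_i-1)G_i .$$
Since $\sum_it_i=k$, the number of clusters with $t_i=0$ equals $\sum_j(t_j-1)_+$. Match these clusters with the surplus centers. By step~3, each matched pair contributes $E_i-2G_j\ge0$. So $S$ costs at least $\sum_iQ_i$.
\end{proof}

\end{document}
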